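\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\dist}{\delta}
\newcommand{\ex}{\mathrm{excess}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Coppersmith--Elkin Lower Bound\\ Holds for Pairwise Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an undirected unweighted graph on $n$ nodes, and let $\cP$ be a set of $p$ pairs of nodes. Coppersmith and Elkin showed in 2005 that a subgraph preserving the distances of these pairs \emph{exactly} may need $\Omega(n^{4/5}p^{2/5})$ edges. For $\sqrt n\le p\le n$ this is still the best lower bound known. Cygan, Grandoni and Kavitha asked in 2013 whether such bounds extend to \emph{pairwise spanners}, which only approximate the distances. Bodwin and Hoppenworth showed that the threshold $p=\Theta(\sqrt n)$ for linear size survives constant additive error.

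We show that the whole bound survives, even under polynomial additive error. For every $\eps>0$ there is $\eta>0$ such that, for $\sqrt n\le p\le n^{2/3-\eps}$, pairwise spanners with additive error $n^{\eta}$ may need $\Omega(n^{4/5}p^{2/5})$ edges. We also treat the case $\cP=S\times S$. For $n^{1/4}\le |S|\le n^{5/11}$ we prove a lower bound of $n^{-\eps}\min\{(n|S|)^{4/5},\,n|S|^{1/5}\}$ edges. For $|S|\le n^{1/3}$ this is, up to the factor $n^{-\eps}$, the Coppersmith--Elkin bound for $|S|^2$ arbitrary pairs and no error.
\end{abstract}

\section{Introduction}
\label{intro}

Let $G=(V,E)$ be an undirected unweighted graph with $n$ nodes and distance function $\dist_G$, and let $\cP\subseteq V\times V$. A subgraph $H$ is a $(1,\beta)$ \emph{$\cP$-spanner} if $\dist_H(u,v)\le\dist_G(u,v)+\beta$ for all $(u,v)\in\cP$. We call $\beta$ the \emph{additive error}, and the number of edges of $H$ its \emph{size}. The spanner is \emph{subsetwise} if $\cP=S\times S$ for some $S\subseteq V$. It is a \emph{preserver} if $\beta=0$.

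Coppersmith and Elkin \cite{CE06} proved that $p$ pairs always have a preserver of size $O(n+p\sqrt n)$. They also proved a family of lower bounds, of which the strongest for $\sqrt n\le p\le n$ is
\begin{equation}\label{eqn:CE}
\Omega\big(n^{4/5}p^{2/5}\big).
\end{equation}
Cygan, Grandoni and Kavitha \cite{CGK13} showed that additive error helps when there are many pairs. With error $O(\log n)$, size $O(n(p\log n)^{1/4})$ is always achievable, and for large $p$ this is below the lower bounds for preservers. For small $p$ their spanners are denser than the known preservers. They ended their paper by asking whether the lower bounds of \cite{CE06} carry over to spanners, and whether sparser spanners exist for small $p$.

The graphs behind \eqref{eqn:CE} suggest that error should help here too. They are lattices in which the relevant shortest paths are straight lines. Each line has many parallel lines nearby, and with constant error one of them can serve all the others. We show that the lattices can be modified to prevent this, at no asymptotic cost in the lower bound.

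\subsection{Our Results and Techniques}

Our main result extends \eqref{eqn:CE} to spanners (see Section \ref{section-pairwise}).

\begin{theorem}\label{thm:pairwise} {\bf (pairwise)}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all sufficiently large $n$ and all $p$ with $n^{1/2}\le p\le n^{2/3-\eps}$. There are an $n$-node graph and a set $\cP$ of at most $p$ pairs such that every $(1,n^{\eta})$ $\cP$-spanner has size $\Omega(n^{4/5}p^{2/5})$.
\end{theorem}

The hidden constant is absolute, and one can take $\eta=\Omega(\eps^2)$. In this range, any asymptotic improvement of the size bound would improve \eqref{eqn:CE} itself. If instead \eqref{eqn:CE} is tight for preservers, then error $n^\eta$ saves only a constant factor in the worst case.

The same construction works when the pairs have few distinct endpoints (see Section \ref{section-subsetwise}).

\begin{theorem}\label{thm:subsetwise} {\bf (subsetwise)}
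For every $\eps>0$ there is $\eta>0$ such that the following holds for all sufficiently large $n$ and all $\sigma$ with $n^{1/4}\le\sigma\le n^{5/11}$. There are an $n$-node graph and a set $S$ of at most $\sigma$ nodes such that every $(1,n^\eta)$ $(S\times S)$-spanner has size at least
\[
n^{-\eps}\cdot\min\big\{(n\sigma)^{4/5},\ n\sigma^{1/5}\big\}.
\]
\end{theorem}

The first term is the smaller one for $\sigma\le n^{1/3}$, and it equals \eqref{eqn:CE} with $p=\sigma^2$. Taking $\sigma=\sqrt p$ also continues Theorem \ref{thm:pairwise} to more pairs: for $n^{2/3}\le p\le n^{10/11}$, pairwise spanners with error $n^\eta$ may need $n^{1-\eps}p^{1/10}$ edges.

We now outline the construction informally, ignoring factors that depend on the error. The graph is a sequence of \emph{stages}. Each stage is a Coppersmith--Elkin lattice whose lines have $K$ directions and length about $T$. A path following a line can move to any of about $K^4$ parallel lines at constant extra cost. We give these lines distinct \emph{colors}. Between consecutive stages each line makes a sideways \emph{jump} by an amount that depends on its color, so lines that are close in one stage are far apart in the next.

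There are two things to check. First, the jumps must not create shortcuts. Here we use that the unit ball of the lattice metric is a polygon and that each line points at one of its corners. Sideways displacement therefore has a cost linear in the displacement, however gradually it is carried out. Moreover, lines of adjacent directions drift apart by $T$ over a distance $T$. This leaves room for arbitrary jumps of size up to $T/4$ within each direction, and so the stages need not be made any wider. This is why nothing is lost against \eqref{eqn:CE}.

Second, a path must not be able to replace its own jumps by a combination of other jumps. To prevent this we take the jump sizes to be multiples of about $K^2$, drawn from an average-free set. Every nearly shortest path is then forced to make exactly the jumps of its own line, and it pays at least one unit in each intermediate stage in which that line is damaged. Fitting $K^4$ jump sizes with spacing $K^2$ requires $T\ge K^6$. As $n\approx T^2K^3$ and $p\approx TK^4$, this is the condition $p\le n^{2/3}$.

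A jump has length $\Theta(T)$, so a private path for each jump would multiply the number of nodes by $K$ and destroy the bound. We let $K$ jumps share a path, called a \emph{rail}. A potential function shows that a nearly shortest path cannot use the rails to switch between jumps.

\subsection{Related Work}

The closest earlier result is due to Bodwin and Hoppenworth \cite{BH22}, following work of Abboud and Bodwin \cite{AB16}. They proved that for every constant $\beta$ and every $p=\omega(\sqrt n)$, some instances have no $(1,\beta)$ $\cP$-spanner of size $O(n)$. Theorem \ref{thm:pairwise} strengthens this from superlinear size to the full bound \eqref{eqn:CE}, and from constant to polynomial error.

Several of our ingredients are known. The stages are a version of the convex-set construction of \cite{CE06}, with the convex set taken on a parabola. The average-free sets go back to Behrend \cite{B46}. Abboud and Bodwin \cite{AB17} used such sets to force paths through many gadgets, each contributing to the error; this is their \emph{obstacle product}. Preserver lower-bound graphs serve as the gadgets in \cite{HP21,BH22,BHVWX24}, and the idea of aligning the direction of a path inside a gadget with its overall direction is from \cite{BH22}. What we add is the coloring of parallel lines, the jumps that separate them without widening the lattice, and the rails.

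Regarding upper bounds, there are subsetwise spanners of size $O(n\sqrt{|S|})$ with error $2$ \cite{CGK13}, and pairwise spanners of size $O(np^{1/4})$ with error $6$ \cite{K17}. For small $p$ the best upper bound comes from preservers. Improving on \cite{BV21,CCTY26}, Green-Maimon and Parter \cite{GP26} recently showed that $O(n+(np\log n)^{2/3})$ edges suffice. We do not close the gap between this bound and \eqref{eqn:CE}.

\section{Average-Free Sets}
\label{section-average}

A set $A$ of integers is \emph{$k$-average-free} if $\alpha_1+\dots+\alpha_k=k\alpha$ with $\alpha_1,\dots,\alpha_k,\alpha\in A$ implies $\alpha_1=\dots=\alpha_k=\alpha$. We use the following standard form of Behrend's construction.

\begin{lemma}\label{lem:average}
For all integers $k,M,h\ge1$ there is a $k$-average-free set of $M$ nonnegative integers, all smaller than $(16k)^hM^{1+2/h}$.
\end{lemma}

\begin{proof}
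Let $q=\lceil M^{1/h}\rceil$. To each $x\in\{0,\dots,q-1\}^h$ assign the integer
\[
\alpha(x)=\sum_{j=1}^{h}x_j(kq)^{j-1}+\|x\|_2^2\,(kq)^h .
\]
These $q^h\ge M$ integers are distinct and smaller than $hq^2(kq)^h\le(16k)^hM^{1+2/h}$. Adding $k$ of them produces no carry in the $h$ lowest digits in base $kq$. Hence $\sum_{i=1}^k\alpha(x^{(i)})=k\alpha(x)$ implies $\sum_i x^{(i)}=kx$ and $\sum_i\|x^{(i)}\|_2^2=k\|x\|_2^2$. It follows that $\sum_i\|x^{(i)}-x\|_2^2=0$. Any $M$ of the integers form the required set.
\end{proof}

\section{The Construction}
\label{section-construction}

Both theorems are derived from the following lemma, which we prove in this section and the next. All its hidden constants are absolute.

\begin{lemma}\label{lem:main}
Let $L\ge r\ge1$ and $C,D\ge1$ be integers, and let $K\ge3$ be an odd integer. Put $k=2r+1$ and $C^*=C+k(C-1)$. Suppose that $\{0,\dots,CD-1\}$ contains a $k$-average-free set $A$ of size $8LK^4$. Then there are an undirected unweighted graph $G=(V,E)$, a set $S\subseteq V$ and a set $\cP\subseteq S\times S$ with
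\[
|V|=O(k^2L^2D^2K^7C^*),\qquad |S|=O(kDKC^*),\qquad |\cP|=O(kLDK^6C),
\]
such that every $(1,r)$ $\cP$-spanner of $G$ has size $\Omega(k^2L^2D^2K^8C)$.
\end{lemma}

Throughout the proof we set
\[
Q=K^2,\qquad s=8LQ,\qquad T=4sD,\qquad \lambda=6T/K,\qquad W=kTK.
\]
Note that $Q$ is odd, $Q$ divides $s$, $s$ divides $T$, and $\lambda$ is an integer. A \emph{direction} is an element of $\{0,\dots,K-1\}$.

We first define an infinite undirected graph $G_\infty$ with positive integer edge lengths. The graph $G$ will be a subdivision of a finite part of it. Each edge is described as going from one endpoint to the other. This only fixes which of its two traversals we call \emph{forward}.

\subsection{Stages}

For $0\le i\le k$, \emph{stage} $i$ has the nodes $(t,y,z,g)\in\ZZ^4$ with
\[
2iT\le t\le(2i+1)T,\qquad 0\le z<2Q.
\]
We call $t$ the \emph{time}. The coordinate $g$ indexes disjoint copies of the same lattice and can be ignored when $C=1$. A node is \emph{main} if $z<Q$. A stage has two kinds of edges, both of length $1$:
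\begin{itemize}
\item For each main node $(t,y,z,g)$ with $t<(2i+1)T$ and each direction $b$, a \emph{$b$-step} goes from it to $(t+1,\,y+b,\,z+b^2,\,g)$.
\item For each node $(t,y,z,g)$ with $z\ge Q$, a \emph{carry edge} goes from it to $(t,y,z-Q,g)$.
\end{itemize}
A \emph{$b$-move} is a forward $b$-step, followed by a forward carry edge if the node reached is not main. The main nodes at time $2iT$ are the \emph{entries} of the stage, and those at time $(2i+1)T$ are its \emph{exits}.

For a direction $a$ and a node $x=(t,y,z,g)$, define
\[
Y_a(x)=y-at,\qquad Z_a(x)=(z-2ay+a^2t)\bmod Q .
\]
At a fixed time, the map $x\mapsto(Y_a(x),Z_a(x),g)$ is a bijection from the main nodes to $\ZZ\times\ZZ_Q\times\ZZ$. Carry edges change neither $Y_a$ nor $Z_a$, whereas
\begin{equation}\label{eqn:step}
\text{a forward $b$-step adds $b-a$ to $Y_a$ and $(b-a)^2$ to $Z_a$.}
\end{equation}
The \emph{$a$-color} of $x$ is the pair $(Y_a(x)\bmod s,\ Z_a(x))$.

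\subsection{Jumps and Rails}

There are $sQ=8LK^4$ colors, so we can fix a bijection $\alpha$ from the colors to $A$. For each color $\chi$ write
\[
\alpha(\chi)=\mu(\chi)/s+D\,\nu(\chi),
\]
where $\mu(\chi)/s\in\{0,\dots,D-1\}$ and $\nu(\chi)\in\{0,\dots,C-1\}$. Thus $\mu(\chi)$ is a multiple of $s$, and $0\le\mu(\chi)<T/4$.

Let $x=(t,y,z,g)$ be an exit of a stage other than the last. Let $b$ be a direction, and let $\mu,\nu$ be the values assigned to the $b$-color of $x$. Define integers $w$ and $z'$ by
\begin{equation}\label{eqn:carry}
z+Tb^2+2b\mu=Qw+z',\qquad 0\le z'<Q .
\end{equation}
The \emph{$b$-jump} from $x$ leads to the entry
\[
x'=(t+T,\ y+Tb+\mu,\ z',\ g+\nu)
\]
of the next stage. We call $\mu$ the \emph{shift} of the jump and $w$ its \emph{delay}. Substitution gives
\begin{equation}\label{eqn:jump}
Y_b(x')=Y_b(x)+\mu,\qquad Z_b(x')=Z_b(x).
\end{equation}
So a $b$-jump preserves the $b$-color, and it acts on each color class as a translation in the coordinates $Y_b$ and $g$. Consequently, exactly one $b$-jump arrives at each entry of the stages $1,\dots,k$.

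Jumps are not edges of $G_\infty$. We realize them by the following new nodes and edges.
\begin{itemize}
\item Each exit $x$ of the stages $0,\dots,k-1$ gets an \emph{out-rail}. This is a path $x,o_0,\dots,o_{K-1}$ in which every edge has length $\lambda$.
\item Each entry $x'$ of the stages $1,\dots,k$ gets an \emph{in-rail}. This is a path $e_0,\dots,e_{K-1},x'$. Its lengths are chosen so that the part from $e_b$ to $x'$ has length $\lambda(K-b)+w_b$, where $w_b$ is the delay of the $b$-jump arriving at $x'$.
\item For each $b$-jump from $x$ to $x'$, a \emph{cross edge} of length $1$ goes from the node $o_b$ of $x$ to the node $e_b$ of $x'$.
\end{itemize}
Rail edges are forward in the order listed. The \emph{route} of a $b$-jump runs from $x$ along the out-rail to $o_b$, across to $e_b$, and along the in-rail to $x'$. Its length is $\Lambda+w$, where $w$ is the delay and $\Lambda=\lambda(K+1)+1$. The next lemma shows in particular that all lengths are positive.

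\begin{lemma}\label{lem:rails}
Every rail has total length $6T$, and every rail edge has length at least $3T/K$.
\end{lemma}

\begin{proof}
For out-rails this is immediate. An in-rail has total length $\lambda K+w_0=6T$, because $w_0=0$. Its last edge has length $\lambda+w_{K-1}\ge\lambda$. For $b\le K-2$, the edge $e_be_{b+1}$ has length $\lambda-(w_{b+1}-w_b)$. The two jumps concerned have the same value of $z'$ in \eqref{eqn:carry}, so
\[
Q(w_{b+1}-w_b)\le Q+T(2b+1)+2(b+1)\frac T4\le 3TK .
\]
Hence this edge has length at least $\lambda-3T/K=3T/K$.
\end{proof}

\subsection{The Graph and the Pairs}

Keep the stage nodes with $0\le y<4W$ and $0\le g<C^*$, together with all nodes of their rails. Take the subgraph of $G_\infty$ induced by these nodes, and replace each edge of length $\ell$ by a path of $\ell$ unit edges. The result is $G$. Let $S$ consist of the kept nodes $(t,y,0,g)$ with $t\in\{0,(2k+1)T\}$ and $s\mid y$.

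A \emph{request} consists of:
\begin{itemize}
\item a node $u=(0,y_0,0,g_0)$ with $s\mid y_0$, $0\le y_0<W$ and $0\le g_0<C$;
\item a direction $a$ with $1\le a\le K-2$;
\item a color $\chi=(Y,Z)$ with $0\le Y<LQ$.
\end{itemize}
Write $\mu=\mu(\chi)$ and $\nu=\nu(\chi)$. We define the \emph{reference path} $\rho$ of the request. It starts at $u$, where $Y_a=y_0$ and $Z_a=0$, and it makes exactly $T$ moves in every stage.

\begin{enumerate}
\item Choose $j\in\{0,\dots,Q-1\}$ with $Y+2j\equiv Z\pmod Q$; this is possible because $Q$ is odd. In stage $0$ make $Y+j$ moves in direction $a+1$, then $j$ moves in direction $a-1$, and then $a$-moves. By \eqref{eqn:step}, the exit reached has $Y_a=y_0+Y$ and $a$-color $\chi$.
\item Between consecutive stages follow the route of the $a$-jump. In the stages $1,\dots,k-1$ make only $a$-moves. By \eqref{eqn:step} and \eqref{eqn:jump} the $a$-color at stage nodes remains $\chi$, and the path enters stage $i$ with
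\begin{equation}\label{eqn:core}
Y_a=y_0+Y+i\mu,\qquad Z_a=Z,\qquad g=g_0+i\nu\qquad(1\le i\le k).
\end{equation}
\item Choose $j'\in\{0,\dots,Q-1\}$ with $Z+Y+2j'\equiv0\pmod Q$. In stage $k$ make $j'$ moves in direction $a+1$, then $Y+j'$ moves in direction $a-1$, and then $a$-moves.
\end{enumerate}
In each of the first and last stages, at most $3LQ\le T$ moves have a direction other than $a$. So $\rho$ is well defined.

The last node $v$ of $\rho$ has $Y_a=y_0+k\mu$, $Z_a=0$ and $g=g_0+k\nu$. Its time is a multiple of $s$, so its coordinate $y$ is a multiple of $s$ as well, and then $Z_a=0$ gives $z=0$. Along $\rho$ the coordinate $y$ never decreases, and it grows by at most $(2k+1)TK\le3W$. Also $g_0+k\nu<C^*$. Thus $\rho$ lies in $G$, and $u,v\in S$. We let $\cP$ consist of the pairs $(u,v)$ obtained from all requests.

For $1\le i\le k-1$, let $\rho_i$ denote the part of $\rho$ inside stage $i$. We call these $2r$ paths the \emph{segments} of the request. Each of them contains exactly $T$ steps.

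\section{Analysis of the Construction}
\label{section-analysis}

We show that a spanner must contain at least half of the segments of every request, and then we count. We write $|\pi|$ for the length of a path $\pi$.

\subsection{A Potential Function}

Fix a direction $a$. On the nodes of stage $i$ define
\[
\Phi(t,y,z,g)=(Q-a^2)t+2ay-z+iQ(\Lambda-T).
\]
Consider a $b$-jump from $x$ to $x'$ with shift $\mu$ and delay $w$. Define its \emph{defect} as
\[
\theta=T(b-a)^2+2(b-a)\mu .
\]
By \eqref{eqn:carry},
\begin{align}
\Phi(x')-\Phi(x)&=(Q-a^2)T+2a(Tb+\mu)-(Tb^2+2b\mu-Qw)+Q(\Lambda-T)\notag\\
&=Q(\Lambda+w)-\theta .\label{eqn:defect}
\end{align}
We extend $\Phi$ to the two endpoints of the cross edge of this jump by
\begin{align*}
\Phi(o_b)&=\Phi(x)+Q\lambda(b+1)-\theta\cdot[b>a],\\
\Phi(e_b)&=\Phi(x')-Q\big(\lambda(K-b)+w\big)+\theta\cdot[b<a],
\end{align*}
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. Every node outside the stages is an endpoint of exactly one cross edge, so $\Phi$ is now defined on all of $G_\infty$.

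For a walk $\pi$ from $x$ to $x'$, let
\[
\ex(\pi)=Q|\pi|-\big(\Phi(x')-\Phi(x)\big).
\]
Excess is additive along a walk. The excesses of the two traversals of an edge of length $\ell$ sum to $2Q\ell$.

\begin{lemma}\label{lem:excess}
Every traversal of an edge of $G_\infty$ has nonnegative excess. Moreover:
\begin{enumerate}
\item {\bf (stage property)} A forward $b$-step has excess $(b-a)^2$. Inside a stage, the traversals of excess $0$ are exactly the forward $a$-steps and the forward carry edges, and no traversal changes $Y_a$ by more than its excess in absolute value.
\item {\bf (rail property)} Every traversal of a rail edge has excess at least $T/2$, except for the forward traversals into a node $o_b$ with $b\le a$ and the forward traversals out of a node $e_b$ with $b\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
A forward $b$-step increases $\Phi$ by $Q-(b-a)^2$. So its excess is $(b-a)^2$ forwards and $2Q-(b-a)^2>Q$ backwards. Both are at least $|b-a|$. A carry edge has excess $0$ forwards and $2Q$ backwards. Together with \eqref{eqn:step}, this proves the stage property.

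By \eqref{eqn:defect}, and since $\theta=0$ when $b=a$, every cross edge satisfies $\Phi(e_b)-\Phi(o_b)=Q$. Its excess is therefore $0$ forwards and $2Q$ backwards.

Now fix a rail, and let $\theta_b$ be the defect of the $b$-jump that uses it. On an out-rail, the forward traversal into $o_b$ has excess $0$ if $b\le a$, and $\theta_b-\theta_{b-1}$ if $b>a$. On an in-rail, the forward traversal out of $e_b$ has excess $0$ if $b\ge a$, and $\theta_b-\theta_{b+1}$ if $b<a$. With $m=|b-a|\ge1$, each of these differences has the form
\[
T(2m-1)\pm\big(2m\mu-2(m-1)\mu'\big)
\]
for two shifts $\mu,\mu'\in[0,T/4)$. The second term is at most $mT/2$ in absolute value. As $1\le m<K$, the difference lies between $T/2$ and $3TK$. Finally, by Lemma \ref{lem:rails}, every backward traversal of a rail edge has excess at least $2Q\cdot 3T/K-3TK=3TK\ge T/2$.
\end{proof}

\begin{lemma}\label{lem:routes}
Let $\pi$ be a simple path in $G_\infty$ between two stage nodes, with $\ex(\pi)<T/2$. Whenever $\pi$ leaves a stage, it follows the entire route of an $a$-jump forwards.
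\end{lemma}

\begin{proof}
Since all excesses are nonnegative, the only rail traversals available to $\pi$ are the two exceptional kinds in the rail property. So $\pi$ leaves the stage along an out-rail. It continues to some $o_b$ with $b\le a$, and takes the cross edge to $e_b$. Being simple, it must leave $e_b$ by a rail edge, which requires $b\ge a$. Hence $b=a$.

From $e_a$ the path moves forwards along the in-rail. Suppose that it takes a cross edge at some $e_{b'}$ with $b'>a$. It then reaches a node $o_{b'}$, which it must leave by a rail edge. No such traversal is available, because $b'>a$. Thus $\pi$ follows the in-rail to its end.
\end{proof}

\subsection{Stretch and Size}

Fix a request $(u,a,\chi)$ with reference path $\rho$ and last node $v$. We use the notation from the definition of $\rho$, and we measure excess with respect to $a$. The routes of $a$-jumps have excess $0$ by \eqref{eqn:defect}. So only the moves in directions $a\pm1$ contribute to the excess of $\rho$, and each contributes $1$. Hence
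\begin{equation}\label{eqn:reference}
\ex(\rho)\le 6LQ .
\end{equation}

\begin{lemma}\label{lem:rigid}
Every simple $u$-$v$ path $\pi$ in $G_\infty$ with $|\pi|\le|\rho|+r$ uses the same $k$ jump routes as $\rho$, and otherwise stays inside the stages.
\end{lemma}

\begin{proof}
By \eqref{eqn:reference} and $r\le L$,
\[
\ex(\pi)=\ex(\rho)+Q(|\pi|-|\rho|)\le7LQ<s<T/2 .
\]
By Lemma \ref{lem:routes}, $\pi$ visits the stages in order and makes exactly $k$ jumps, all in direction $a$. Let $x_i$ be the exit at which its $i$-th jump starts, and let $\chi_i$ be the $a$-color of $x_i$.

By the stage property, the absolute changes of $Y_a$ along the stage edges of $\pi$ sum to at most $7LQ$. Since $Y_a(v)-Y_a(u)=k\mu(\chi)$, equation \eqref{eqn:jump} gives
\[
\Big|\sum_{i=1}^k\mu(\chi_i)-k\mu(\chi)\Big|\le 7LQ<s .
\]
All shifts are multiples of $s$, so $\sum_i\mu(\chi_i)=k\mu(\chi)$. The coordinate $g$ changes only in jumps, so also $\sum_i\nu(\chi_i)=k\nu(\chi)$. Therefore $\sum_i\alpha(\chi_i)=k\alpha(\chi)$. As $A$ is $k$-average-free and $\alpha$ is injective, $\chi_i=\chi$ for every $i$.

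It follows that $x_i$ has $Z_a=Z$ and $g=g_0+(i-1)\nu$, and that
\[
Y_a(x_i)=y_0+(i-1)\mu+d_i\qquad\text{with }|d_i|\le7LQ .
\]
Since $x_i$ has $a$-color $\chi$, we have $d_i\equiv Y\pmod s$. But $0\le Y<LQ$, so $|d_i-Y|<8LQ=s$, and hence $d_i=Y$. Thus $x_i$ is the exit at which the $i$-th jump of $\rho$ starts.
\end{proof}

\begin{lemma}\label{lem:segments}
Every $(1,r)$ $\cP$-spanner $H$ of $G$ contains at least $r$ of the $2r$ segments of each request.
\end{lemma}

\begin{proof}
Let $\pi$ be a shortest $u$-$v$ path in $H$. Undoing the subdivision, we regard it as a simple path of the same length in $G_\infty$. We have $|\pi|\le\dist_G(u,v)+r\le|\rho|+r$, so Lemma \ref{lem:rigid} applies. For $1\le i\le k-1$, the part $\pi_i$ of $\pi$ in stage $i$ therefore has the same endpoints as $\rho_i$. Since $\ex(\rho_i)=0$,
\[
\ex(\pi_i)=Q(|\pi_i|-|\rho_i|).
\]
By the stage property, a path of excess $0$ inside a stage that starts at the first node of $\rho_i$ has to follow $\rho_i$. So $\pi_i\neq\rho_i$ implies $|\pi_i|>|\rho_i|$, and since lengths are integers, $|\pi_i|\ge|\rho_i|+1$.

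Suppose that $\pi_i\ne\rho_i$ for exactly $f$ indices $i$. Replacing these parts by the corresponding segments gives a $u$-$v$ walk in $G$ of length at most $|\pi|-f$. Hence $\dist_G(u,v)\le|\pi|-f\le\dist_G(u,v)+r-f$, that is, $f\le r$. The other segments are contained in $\pi$, and so in $H$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
No step belongs to segments of two different requests.
\end{lemma}

\begin{proof}
Suppose that a step in stage $i$ lies on a segment of a request. The direction of the step is the direction $a$ of the request. The $a$-color of its first endpoint is the color $\chi$ of the request, which determines $Y$, $\mu$ and $\nu$. The values in \eqref{eqn:core} are constant along the segment, so they determine $y_0$ and $g_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We have $T=32LDK^2$ and $W/s=4kDK$. The kept part of each stage has $O(TWQC^*)$ nodes. It also has $O(WQC^*)$ rails, each of which contributes $O(T)$ nodes after subdivision by Lemma \ref{lem:rails}. All other edges have length $1$. Hence
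\[
|V|=O(kTWQC^*)=O(k^2L^2D^2K^7C^*),\qquad |S|=2\cdot\frac{4W}{s}\cdot C^*=O(kDKC^*).
\]
The number of requests is
\[
R=\frac Ws\cdot C\cdot(K-2)\cdot LQ^2=\Theta(kLDK^6C),
\]
and $|\cP|\le R$. By Lemmas \ref{lem:segments} and \ref{lem:disjoint}, every $(1,r)$ $\cP$-spanner contains at least $R\cdot rT=\Omega(k^2L^2D^2K^8C)$ steps.
\end{proof}

\section{Pairwise Spanners}
\label{section-pairwise}

It remains to choose the parameters of Lemma \ref{lem:main}. For arbitrary pairs we take $L$ and $C$ as small as possible. Here and in the next section, a graph with fewer than $n$ nodes is padded with isolated nodes.

\begin{proof}[Proof of Theorem \ref{thm:pairwise}]
Let $h=\lceil1/\eps\rceil$ and $\eta=\eps/(h+5)$. Put $x=(p^2/n)^{1/5}$, so that $1\le x\le n^{1/15}$. Let $K$ be the least odd integer that is at least $\max\{3,x\}$; then $x\le K\le3x$. For a small absolute constant $c>0$, set
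\[
r=L=\lceil n^\eta\rceil,\qquad C=1,\qquad D=\Big\lfloor\frac{c\,p}{r^2x^6}\Big\rfloor .
\]
We have $p/x^6=x^4n^2/p^3\ge x^4n^{3\eps}$. So for large $n$,
\[
D=\Theta\Big(\frac{c\,p}{r^2x^6}\Big)=\Omega\big(x^4n^{3\eps}/r^2\big).
\]
Lemma \ref{lem:average} gives a $k$-average-free set of size $8LK^4$ whose elements are smaller than
\[
(16k)^h(8rK^4)^{1+2/h}=O_\eps\big(r^{h+3}x^4n^{1/h}\big).
\]
Since $r^{h+5}n^{1/h}=O_\eps(n^{2\eps})$, this bound is less than $D$ for large $n$. Thus Lemma \ref{lem:main} applies, with $C^*=1$.

The graph has $O(r^4D^2x^7)=O(c^2p^2/x^5)=O(c^2n)$ nodes, and $|\cP|=O(r^2Dx^6)=O(cp)$. We fix $c$ so that these numbers are at most $n$ and $p$ respectively. Every $(1,r)$ $\cP$-spanner then has size
\[
\Omega(r^4D^2x^8)=\Omega(p^2/x^4)=\Omega(n^{4/5}p^{2/5}).\qedhere
\]
\end{proof}

\section{Subsetwise Spanners}
\label{section-subsetwise}

Every $(S\times S)$-spanner is a $\cP$-spanner with the same error. To make $S$ small, we now choose the parameters so that the average-free set nearly fills $\{0,\dots,CD-1\}$.

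\begin{proof}[Proof of Theorem \ref{thm:subsetwise}]
We may assume $\eps\le1$. Define real numbers $K_0,L_0,C_0,D_0$ as follows:
\[
\begin{array}{c|cccc}
 & K_0 & L_0 & C_0 & D_0\\ \hline
n^{1/4}\le\sigma\le n^{1/3} & (\sigma^4/n)^{1/5} & n/\sigma^3 & 1 & \sigma/K_0\\[2pt]
n^{1/3}<\sigma\le n^{5/11} & \sigma^{1/5} & 1 & \sigma^3/n & n/\sigma^{11/5}
\end{array}
\]
In both cases all four numbers are at least $1$, and
\[
L_0^2D_0^2K_0^7C_0=n,\qquad D_0K_0C_0=\sigma,\qquad C_0D_0=L_0K_0^4\le\sigma .
\]
Moreover, $nK_0=\min\{(n\sigma)^{4/5},n\sigma^{1/5}\}\le n^{12/11}$.

Let $\tau=1-\eps/2$, $h=\lceil50/\eps\rceil$, $\eta=\eps/(100(h+1))$ and $B=n^{\eps/10}$. Let $K$ be the least odd integer that is at least $\max\{3,K_0^\tau\}$, and set
\[
r=\lceil n^\eta\rceil,\qquad L=r\lceil L_0^\tau\rceil,\qquad C=\lceil C_0^\tau\rceil,\qquad D=\lceil BD_0^\tau\rceil .
\]
The number $M=8LK^4$ is $O(r(L_0K_0^4)^\tau)$, so it is at most $n$ for large $n$. Hence the bound in Lemma \ref{lem:average} satisfies
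\[
(16k)^hM^{1+2/h}=O_\eps\big(r^{h+1}n^{2/h}(L_0K_0^4)^\tau\big)=O_\eps\big(n^{\eps/20}(C_0D_0)^\tau\big).
\]
For large $n$ this is less than $B(C_0D_0)^\tau\le CD$, and Lemma \ref{lem:main} applies.

Using $C^*\le(k+1)C$, $r=O(n^{\eps/100})$ and $\sigma\ge n^{1/4}$, we obtain
\[
|V|=O(r^5B^2n^\tau)=O(n^{1-\eps/4}),\qquad |S|=O(r^2B\sigma^\tau)=O(\sigma n^{-\eps/200}).
\]
For large $n$ these are at most $n$ and $\sigma$. Every $(1,r)$ $(S\times S)$-spanner has size
\[
\Omega(L^2D^2K^8C)=\Omega\big((nK_0)^\tau\big)=\Omega\big(nK_0\cdot n^{-6\eps/11}\big),
\]
which is at least $n^{-\eps}\cdot nK_0$ for large $n$.
\end{proof}

\section{Conclusions}

We showed that the lower bound $\Omega(n^{4/5}p^{2/5})$ for preservers also holds for pairwise spanners with polynomial additive error, for all $\sqrt n\le p\le n^{2/3-\eps}$. Up to a factor $n^{\eps}$, it holds for subsetwise spanners as well. In this range, this answers the question of \cite{CGK13} on extending the preserver lower bounds.

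Two problems remain open. The first is the true size of these spanners: in the range above it lies between $n^{4/5}p^{2/5}$ and $(np\log n)^{2/3}$, the same gap as for preservers. The second is to find the number of pairs at which additive error starts to help. The $O(np^{1/4})$ bound of \cite{K17} falls below the $\Omega((np)^{3/5})$ preserver bound of \cite{CE06} at $p=n^{8/7}$, whereas our construction stops matching \eqref{eqn:CE} at $p=n^{2/3}$. We do not know whether the exponent $2/3$ marks a real change in behavior.

\begin{thebibliography}{99}

\bibitem{AB16} A.~Abboud and G.~Bodwin. Error amplification for pairwise spanner lower bounds. In \emph{SODA}, 2016.

\bibitem{AB17} A.~Abboud and G.~Bodwin. The 4/3 additive spanner exponent is tight. \emph{Journal of the ACM}, 64(4), 2017.

\bibitem{B46} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proceedings of the National Academy of Sciences}, 32, 1946.

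\bibitem{BH22} G.~Bodwin and G.~Hoppenworth. New additive spanner lower bounds by an unlayered obstacle product. In \emph{FOCS}, 2022. arXiv:2207.11832.

\bibitem{BHVWX24} G.~Bodwin, G.~Hoppenworth, V.~Vassilevska Williams, N.~Wein, and Z.~Xu. Additive spanner lower bounds with optimal inner graph structure. In \emph{ICALP}, 2024.

\bibitem{BV21} G.~Bodwin and V.~Vassilevska Williams. Better distance preservers and additive spanners. \emph{ACM Transactions on Algorithms}, 17(4), 2021.

\bibitem{CCTY26} Y.~Chen, Y.~Chen, Z.~Tan, and M.~Yang. Improved bounds on distance preservers. arXiv:2611.05878, 2026.

\bibitem{CE06} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM Journal on Discrete Mathematics}, 20(2), 2006. Preliminary version in \emph{SODA}, 2005.

\bibitem{CGK13} M.~Cygan, F.~Grandoni, and T.~Kavitha. On pairwise spanners. In \emph{STACS}, 2013. arXiv:1301.1999.

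\bibitem{GP26} N.~Green-Maimon and M.~Parter. Distance preservers of nearly conjectured size. arXiv:2612.23379, 2026.

\bibitem{HP21} S.-E. Huang and S.~Pettie. Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts. \emph{SIAM Journal on Discrete Mathematics}, 35(3), 2021.

\bibitem{K17} T.~Kavitha. New pairwise spanners. \emph{Theory of Computing Systems}, 61(4), 2017.

\end{thebibliography}

\end{document}
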